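\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Qgr}{\mathrm{Qgr}\,}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hK}{\widehat{K}_{\Gamma}}
\newcommand{\ZA}{\mathbb{Z}A_{\infty}}
\newcommand{\ov}{\overline}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title[Almost split sequences of sheaves]{Almost split sequences of sheaves\\ without Koszul duality}
\author{Claude}
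\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G70, 16S37, 14F06}

\begin{abstract}
Mart\'{\i}nez-Villa proved that the sheaves on $\mathbb{P}^{r}$ which come from Koszul modules have almost split sequences, that these sequences preserve local freeness, and that for $r\geq 2$ all but finitely many of the resulting Auslander--Reiten components are of type $\ZA$. We give a short proof, valid over every noetherian Artin--Schelter regular Koszul algebra.

The sequences are lifted directly from the separated quiver of the algebra, and a single formula gives both their existence and the statement on local freeness. The formula also shows that for $r\geq 2$ the second translate of any sheaf is locally free.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the relative Auslander--Reiten theory of coherent sheaves on projective space, and on its noncommutative analogues, due to Mart\'{\i}nez-Villa \cite[Theorems 14--17]{M1}. Up to a shift, every sheaf comes from a Koszul module over the coordinate ring $\Gamma$. His theorem provides almost split sequences among these sheaves, shows that they preserve local freeness, and describes the components they form. It is Theorem \ref{main} below.

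The proof in \cite{M1}, like the later treatment of $\mathbb{P}^{r}$ by Mart\'{\i}nez-Villa and Zacharia \cite{MZ}, passes by Koszul duality to the selfinjective Yoneda algebra $\Lambda$. In \cite{M1} the almost split sequences of $\Lambda$ are truncated as in \cite{GMRSZ}, compared with those of $\Lambda/J^{2}$, and carried back to sheaves. Local freeness is translated into a condition on $\Lambda$-modules, which is then followed through syzygies, radicals and the Nakayama functor.

Here $\Lambda$ is not used. The two lowest degrees of a Koszul module $M$ form a representation $\ov{M}$ of the separated quiver of $\Gamma$. We read the projective presentation of $\tau^{-1}\ov{M}$ as a map $f$ of projective $\Gamma$-modules. The Auslander--Reiten formula then becomes
\[
\Coker \Hom(f,N)\cong D\Hom(N_{\geq 0},M)
\]
whenever $N_{\geq 0}$ has a linear presentation. For $N$ injective this says that $f$ is a monomorphism, and the almost split sequence lifts at once. For $N$ projective it decides when the cokernel of $f$ is locally free.

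The formula and these two uses of it are our contribution; the other ingredients are known. Recovering a linearly presented module from its two lowest degrees is an idea of \cite{GMRSZ}, and its geometric form appears in the work of \'{A}lvarez-C\'{o}nsul and King \cite{AK}. Bissinger and Farnsteiner \cite{BF} organize Steiner bundles by means of the Auslander--Reiten quiver of a Kronecker algebra. Section 3 contains versions of standard facts on local duality and regularity \cite{AE,Jo,M2}, which we prove. As in \cite{M1}, the quiver $\ZA$ enters through the classical description of the components of a hereditary algebra. We quote only the textbook material recalled in Section 2.

\section{Basic facts on sheaves and on hereditary algebras}

Let $K$ be a field and $\Gamma=KQ/I$, where $Q$ is a finite quiver, $J$ is the ideal generated by the arrows, and $I\subset J^{2}$ is homogeneous. Modules are graded left modules with finite dimensional homogeneous components. The symbols $\Hom$ and $\Ext$ refer to maps of degree zero, $M[n]_{d}=M_{n+d}$, and $D$ is the graded $K$-dual. A module is \emph{torsion free} if its socle is zero.

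A module that is bounded below has a minimal projective resolution $(P_{j})$. The term $P_{j}$ has a generator of degree $d$ exactly when $\Ext^{j}(M,S)\neq 0$ for some simple $S$ of degree $d$. The module is \emph{Koszul} if $P_{j}$ is generated in degree $j$ for all $j$, and \emph{linearly presented} if this holds for $j=0,1$.

Throughout, $\Gamma$ is noetherian, Koszul and Artin--Schelter regular of global dimension $r+1$, with $r\geq 1$. Thus the simple modules of degree zero are Koszul of projective dimension $r+1$, the groups $\Ext^{i}(S,\Gamma[n])$ vanish for $S$ simple and $i\neq r+1$, and $S\mapsto \bigoplus_{n}\Ext^{r+1}(S,\Gamma[n])$ is a bijection from simple left modules to simple right modules. (In \cite{M1} the results are written for $\Gamma^{op}$.)

The category of \emph{sheaves} $\Qgr\Gamma$ is the quotient of the category of finitely generated modules by the modules of finite length. The quotient functor $\pi$ is exact, and $\Hom(\pi M,\pi N)=\varinjlim_{t}\Hom(M_{\geq t},N)$, see \cite{AZ}. We write $\hK[n]$ for the full subcategory of sheaves isomorphic to $\pi M[n]$ with $M$ Koszul, and $\hK=\hK[0]$.

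\begin{definition}[\cite{M1}]
The sheaf $\pi M$ is \emph{locally free} if $\varinjlim_{t}\Ext^{j}(M_{\geq t},\Gamma[s])=0$ for $0<j\leq r$ and $s\gg 0$.
\end{definition}

This condition is invariant under shifts. For $\Gamma=K[x_{0},\dots,x_{r}]$, Serre's theorems \cite{Se} identify $\Qgr\Gamma$ with $Coh(\mathbb{P}^{r})$ and the locally free objects with the vector bundles.

\begin{definition}
A non split exact sequence $0\to A\to B\to C\to 0$, with $A$ and $C$ indecomposable and all terms in a full subcategory $\mathcal{C}$, is \emph{almost split in $\mathcal{C}$} if every map $A\to X$ in $\mathcal{C}$ that is not a split monomorphism, and every map $X\to C$ in $\mathcal{C}$ that is not a split epimorphism, factors through $B$.
\end{definition}

In a Krull--Schmidt category the irreducible maps from $A$ to indecomposable objects are then the components of $A\to B$ (the argument of \cite[V.5]{ARS} is formal). So the Auslander--Reiten quiver has one arrow $A\to Y$ for each occurrence of $Y$ as an indecomposable summand of $B$. The \emph{successors} of a vertex are the end points of the paths starting at it.

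For a quiver $\Delta$, the quiver $\mathbb{Z}\Delta$ has vertices $(k,u)$, with $k\in\mathbb{Z}$ and $u$ a vertex of $\Delta$. It has arrows $(k,u)\to(k,v)\to(k+1,u)$ for each arrow $u\to v$. Its part with $k\geq 0$ is $\mathbb{N}\Delta$, and $A_{\infty}$ is the quiver $1\to 2\to\cdots$.

\begin{theorem}[{\cite[Chapters IV, V]{ARS}}]\label{AR}
Let $H$ be a finite dimensional hereditary algebra and $X$ an indecomposable non injective $H$-module. There is an almost split sequence $0\to X\to Y\to\tau^{-1}X\to 0$, and $\Ext^{1}_{H}(\tau^{-1}X,W)\cong D\Hom_{H}(W,X)$ for every finite dimensional $H$-module $W$. \hfill$\blacksquare$
\end{theorem}

\begin{theorem}[{\cite{DR,Ri,ABPRS}, see \cite[Chapter VIII]{ARS}}]\label{her}
Let $\Delta$ be a finite connected quiver without oriented cycles. If $\Delta$ is Dynkin, every indecomposable $K\Delta$-module $X$ is preinjective, that is, $\tau^{-k}X$ is injective for some $k\geq 0$. Otherwise the Auslander--Reiten quiver of $K\Delta$ consists of
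\begin{enumerate}
\item[i)] the preprojective component $\mathbb{N}\Delta^{op}$, in which $(k,u)$ is $\tau^{-k}P(u)$, with $P(u)$ the indecomposable projective at $u$;
\item[ii)] a component of preinjective modules;
\item[iii)] regular components, which consist of $\tau$-periodic modules if $\Delta$ is Euclidean, and are of the form $\ZA$ if it is not. \hfill$\blacksquare$
\end{enumerate}
\end{theorem}

\section{Koszul modules}

For $T$ of finite length put $\nu T=D\bigoplus_{n}\Ext^{r+1}(T,\Gamma[n])$. If $S$ is simple of degree $d$, then $\nu S$ is simple of degree $d+r+1$, and every simple module has this form.

\begin{lemma}\label{dual}
For $T$ of finite length, any module $N$ and any integer $i$,
\[
D\Ext^{i}(T,N)\cong \Ext^{r+1-i}(N,\nu T).
\]
\end{lemma}

\begin{proof}
By induction on its length, $T$ has a resolution $P$ of length $r+1$ by finitely generated projectives, and $P^{*}=\bigoplus_{n}\Hom(P,\Gamma[n])$ is a projective resolution of the right module $D\nu T$. Hence $DP^{*}$ is an injective coresolution of $\nu T$. Now take cohomology in $D\Hom(P,N)\cong D(P^{*}\otimes_{\Gamma}N)_{0}\cong\Hom(N,DP^{*})$.
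\end{proof}

Applying this to the linear resolution of a simple module, we obtain
\begin{equation}\label{van}
\Ext^{j}(N,S)=0\quad\text{if $S$ is simple of degree $d$ and $N_{d-j}=0$.}
\end{equation}

\begin{lemma}\label{trunc}
1) If $N$ is finitely generated, then $N[s]_{\geq 0}$ is Koszul for $s\gg 0$.

2) If $N$ is injective, then $N_{\geq 0}$ is linearly presented.
\end{lemma}

\begin{proof}
Let $N$ be any module and $S$ a simple module of degree $d$. Consider the exact sequence
\[
\Ext^{j}(N,S)\to\Ext^{j}(N_{\geq 0},S)\to\Ext^{j+1}(N/N_{\geq 0},S).
\]
By \eqref{van}, the middle term vanishes for $d<j$ and the last term vanishes for $d>j$. So the $j$-th term of the minimal resolution of $N_{\geq 0}$ is generated in degree $j$, provided $\Ext^{j}(N,S)=0$ whenever $d>j$.

In 1) this holds for $N[s]$ and all $j$, once $s$ bounds the degrees of the finitely many generators in the minimal resolution of $N$. In 2) it holds for $j=0,1$ by Lemma \ref{dual}, since $r+1-j>0$.
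\end{proof}

Let $\cK$ be the category of torsion free Koszul modules. It contains $\Gamma$, and it is closed under extensions and direct summands.

\begin{lemma}\label{depth}
Every Koszul module is the direct sum of a semisimple module and a module in $\cK$. If $M\in\cK$, then $\pd M\leq r$, and $\Ext^{i}(T,M)=0$ for all $i$ and all $T$ of finite length with $T=T_{\geq 0}$.
\end{lemma}

\begin{proof}
Let $M$ be Koszul and $S$ simple. By Lemma \ref{dual}, $\Ext^{i}(S,M)\neq 0$ forces $\nu S$ to have degree $r+1-i$, so that $S$ has degree $-i$. In particular $\soc M\subset M_{0}$, and a $\Gamma_{0}$-complement of $\soc M$ in $M_{0}$ spans, together with $M_{\geq 1}$, a complementary submodule. If $\soc M=0$, we get $\Ext^{i}(S,M)=0$ for all $i$ and all $S$ of degree $\geq 0$, and the claim on $T$ follows by induction on its length. Finally, $\Ext^{r+1}(M,\nu S)\cong D\Hom(S,M)=0$ for every simple $S$, so $\pd M\leq r$.
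\end{proof}

\begin{proposition}\label{equiv}
Every sheaf lies in some $\hK[n]$, and $\pi:\cK\to\hK$ is an equivalence. For $M\in\cK$, the sheaf $\pi M$ is locally free if and only if $\Ext^{j}(M,\Gamma[s])=0$ for $0<j\leq r$ and $s\gg 0$.
\end{proposition}

\begin{proof}
The first claim is Lemma \ref{trunc}, and $\pi:\cK\to\hK$ is dense by Lemma \ref{depth}. Let $M,N\in\cK$ and $s\geq 0$. Lemma \ref{depth}, with $T=(M/M_{\geq t})[-s]$, shows that the restriction $\Ext^{j}(M,N[s])\to\Ext^{j}(M_{\geq t},N[s])$ is bijective for all $j$ and $t$. The case $j=s=0$ gives full faithfulness, and the case $N=\Gamma$ gives the last claim.
\end{proof}

\section{Main results}

The \emph{separated quiver} $\Delta$ of $\Gamma$ has two vertices $i_{0},i_{1}$ for each vertex $i$ of $Q$, and an arrow $i_{0}\to j_{1}$ for each arrow $i\to j$. The finite dimensional modules over the hereditary algebra $H=K\Delta$ are the $\Gamma$-modules concentrated in degrees $0$ and $1$. So we have an exact functor
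\[
N\longmapsto\ov{N}=N_{\geq 0}/N_{\geq 2}
\]
from $\Gamma$-modules to $H$-modules. The indecomposable injective $H$-modules are the summands of $\ov{D\Gamma}$ and $\ov{(D\Gamma)[-1]}$. The projective $H$-modules are the $\ov{P}$, with $P$ a projective $\Gamma$-module generated in degrees $0$ and $1$. For such $P$ we have $\Hom(P,M)=\Hom_{H}(\ov{P},\ov{M})$ for all $M$. By left exactness,
\begin{equation}\label{ff}
\Hom(N_{\geq 0},M)=\Hom_{H}(\ov{N},\ov{M})\quad\text{if $N_{\geq 0}$ is linearly presented.}
\end{equation}
In particular the functor is fully faithful on Koszul modules.

\begin{theorem}\label{exist}
Let $M\in\cK$ be indecomposable. There is an exact sequence
\[
\eta:\quad 0\to M\to E\to Z\to 0
\]
in $\cK$ such that $\ov{\eta}$ is an almost split sequence of $H$-modules, and $\eta$ is almost split in the category of Koszul modules. Moreover $\pd Z=1$, and
\begin{equation}\label{key}
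\Ext^{1}(Z,N)\cong D\Hom(N_{\geq 0},M)\quad\text{if $N_{\geq 0}$ is linearly presented.}
\end{equation}
\end{theorem}

\begin{proof}
For an integer $d$, let $U$ be the injective module $(D\Gamma)[-d]$. Then $U_{\geq 0}$ has finite length, and it is linearly presented by Lemma \ref{trunc}. Since $M$ is torsion free, \eqref{ff} gives
\begin{equation}\label{inj}
\Hom_{H}(\ov{U},\ov{M})=\Hom(U_{\geq 0},M)=0.
\end{equation}
So $\ov{M}$, which is indecomposable by \eqref{ff}, is not injective.

The $H$-module $X=\tau^{-1}\ov{M}$ is indecomposable and not projective. As the simple $H$-modules of degree $1$ are projective, $X$ is generated in degree $0$. Its minimal projective resolution is therefore $\ov{f}$, for a map $f:P_{1}\to P_{0}$ of projective $\Gamma$-modules with $P_{j}$ generated in degree $j$. Put $Z=\Coker f$, so that $\ov{Z}=X$. By Theorem \ref{AR}, for every module $N$,
\begin{equation}\label{cok}
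\Coker\Hom(f,N)=\Ext^{1}_{H}(X,\ov{N})\cong D\Hom_{H}(\ov{N},\ov{M}).
\end{equation}
For $N=U$ this vanishes by \eqref{inj}. But $\Hom(f,U)$ is the $K$-dual of the degree $d$ part of $f$. Hence $f$ is injective in every degree.

Thus $Z$ is Koszul of projective dimension $1$. The left side of \eqref{cok} is $\Ext^{1}(Z,N)$, and \eqref{key} follows from \eqref{ff}. The module $Z$ is indecomposable by \eqref{ff}, and it is not simple because $\pd Z<r+1$. So $Z\in\cK$ by Lemma \ref{depth}.

The equality in \eqref{cok}, for $N=M$, says that $\eta\mapsto\ov{\eta}$ is a bijection from $\Ext^{1}(Z,M)$ to $\Ext^{1}_{H}(\ov{Z},\ov{M})$: both groups are computed by pushing out along maps from $P_{1}$. Choose $\eta$ with $\ov{\eta}$ almost split. Its middle term is in $\cK$, which is closed under extensions. Since our functor is fully faithful on Koszul modules, $\eta$ inherits the factorization properties of $\ov{\eta}$.
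\end{proof}

We write $Z=\sigma^{-1}M$.

\begin{theorem}\label{free}
In Theorem \ref{exist}, if $\pi M$ is locally free, then so are $\pi E$ and $\pi Z$. If $r\geq 2$, then $\pi(\sigma^{-2}M)$ is locally free for every indecomposable $M\in\cK$.
\end{theorem}

\begin{proof}
We show that $\pi Z$ is locally free as soon as
\begin{equation}\label{hyp}
\Ext^{r}(M,\Gamma[s])=0\quad\text{for } s\gg 0.
\end{equation}
This suffices. Indeed, if $\pi M$ is locally free, then \eqref{hyp} holds, and the criterion of Proposition \ref{equiv} passes from $M$ and $Z$ to $E$. If $r\geq 2$, then \eqref{hyp} holds with $Z$ in place of $M$, because $\pd Z=1$.

Take $s\gg 0$ and $T=\Gamma[s]/\Gamma[s]_{\geq 0}$. Lemma \ref{trunc} lets us use \eqref{key} with $N=\Gamma[s]$. As $\Hom(\Gamma[s],M)=M_{-s}=0$, we get
\[
D\Ext^{1}(Z,\Gamma[s])\cong\Hom(\Gamma[s]_{\geq 0},M)\subset\Ext^{1}(T,M)\cong D\Ext^{r}(M,\nu T).
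\]
For $S$ simple, two applications of Lemma \ref{dual} give
\[
\Hom(\nu T,\nu S)\cong D\Ext^{r+1}(S,\nu T)\cong\Hom(T,S).
\]
Since $T$ is generated in degree $-s$, it follows that $\nu T$ is a quotient of a finite sum of copies of $\Gamma[s-r-1]$. The functor $\Ext^{r}(M,-)$ is right exact by Lemma \ref{depth}, so \eqref{hyp} gives $\Ext^{r}(M,\nu T)=0$. Hence $\Ext^{1}(Z,\Gamma[s])=0$. As $\pd Z=1$, the sheaf $\pi Z$ is locally free by Proposition \ref{equiv}.
\end{proof}

\section{The Auslander--Reiten quiver of $\cK$}

By Theorem \ref{exist} and \eqref{ff}, the functor $M\mapsto\ov{M}$ identifies the Auslander--Reiten quiver of $\cK$ with a full subquiver $\mathcal{A}$ of that of $H$. This subquiver is closed under successors and contains no injective module, and $\sigma^{-1}$ corresponds to $\tau^{-1}$.

\begin{theorem}\label{shape}
Let $r\geq 2$. For each connected component $\Delta'$ of $\Delta$, the Auslander--Reiten quiver of $\cK$ has a component $\mathbb{N}\Delta'$, whose vertices are successors of projective modules. Every other component is a full subquiver of $\ZA$ closed under successors.
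\end{theorem}

\begin{proof}
No simple left or right $\Gamma$-module is projective, as one sees from the minimal resolutions $P$ and $P^{*}$ in Lemma \ref{dual}. So every vertex of $Q$ is the start of an arrow and the end of an arrow.

Fix $\Delta'$. It contains a vertex $i_{0}$, and $P(i_{0})=\ov{\Gamma e_{i}}$ lies in $\mathcal{A}$. But $\mathcal{A}$ contains no preinjective module, since it is closed under $\tau^{-1}$ and contains no injective. So $\Delta'$ is not Dynkin. By Theorem \ref{her}, the successors of the projectives $P(i_{0})$, for $i_{0}\in\Delta'$, fill the preprojective component except for the simple projectives $P(j_{1})$. The latter are not generated in degree $0$, so they are not in $\mathcal{A}$. What remains is $\mathbb{N}\Delta'$. The corresponding $\Gamma$-modules have projective dimension at most $1$, since by Theorem \ref{exist} this property passes from a module to its successors.

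Next we show that $\Delta'$ is not Euclidean. Choose $i_{0}\in\Delta'$ and an arrow $j\to i$ of $Q$, and let $M=Je_{j}[1]$. This is the shifted syzygy of a simple module, so $M\in\cK$ and $\pd M=r\geq 2$. By Lemma \ref{depth},
\[
\End(M)=\Hom(Je_{j},\Gamma e_{j})=\End(\Gamma e_{j})=K.
\]
Thus $\ov{M}$ is indecomposable, and being nonzero at $i_{0}$ it is a $K\Delta'$-module. It is not preinjective. It is neither preprojective nor $\tau$-periodic, since either would give $\pd M\leq 1$. By Theorem \ref{her}, $\Delta'$ is not Euclidean, and all its regular components are of the form $\ZA$.

Any two vertices of $\ZA$ have a common successor. So the intersection of $\mathcal{A}$ with a regular component is connected or empty, and the nonempty intersections are the remaining components of $\mathcal{A}$.
\end{proof}

\begin{remark}
One cannot replace ``full subquiver of $\ZA$'' by ``$\ZA$'': the module $Je_{j}[1]$ has projective dimension $r\geq 2$, so it is not of the form $\sigma^{-1}N$.
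\end{remark}

\section{Sheaves and vector bundles}

\begin{theorem}\label{main}
Let $\Gamma$ be a noetherian Artin--Schelter regular Koszul algebra of global dimension $r+1\geq 2$, with separated quiver $\Delta$. Then $\Qgr\Gamma$ is the union of the subcategories $\hK[n]$, and for each $n$ the following statements hold.

1) Every indecomposable sheaf $\mathcal{F}$ in $\hK[n]$ is the first term of an almost split sequence $0\to\mathcal{F}\to\mathcal{E}\to\sigma^{-1}\mathcal{F}\to 0$ in $\hK[n]$.

2) If $\mathcal{F}$ is locally free, then so are $\mathcal{E}$, $\sigma^{-1}\mathcal{F}$ and all the successors of $\mathcal{F}$.

3) Let $r\geq 2$. The Auslander--Reiten quiver of $\hK[n]$ has one component $\mathbb{N}\Delta'$ for each connected component $\Delta'$ of $\Delta$, and these finitely many components consist of locally free sheaves. Every other component is a full subquiver of $\ZA$ closed under successors. The sheaf $\sigma^{-2}\mathcal{F}$ is locally free for every indecomposable $\mathcal{F}$.
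\end{theorem}

\begin{proof}
The shift is an exact autoequivalence preserving local freeness, so we may assume $n=0$. By Proposition \ref{equiv}, the exact functor $\pi$ restricts to an equivalence $\cK\to\hK$. Hence 1) follows from Theorem \ref{exist}. Part 2) follows from Theorem \ref{free}, since summands of locally free sheaves are locally free. Part 3) follows from Theorems \ref{free} and \ref{shape}, together with 2) applied to the locally free sheaves $\pi(\Gamma e_{i})$.
\end{proof}

For $\Gamma=K[x_{0},\dots,x_{r}]$ the quiver $\Delta$ is the Kronecker quiver with $r+1$ arrows. So for $r\geq 2$ there is exactly one exceptional component in each $\hK[n]$, namely that of $\mathcal{O}(n)$. The rank count of \cite[Corollary 6]{M1} now applies to all the others.

\begin{corollary}
On $\mathbb{P}^{r}$ with $r\geq 2$ there are indecomposable vector bundles of arbitrarily large rank. They occur in every component other than the exceptional one.
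\end{corollary}

\begin{proof}
Such components exist, for instance that of $\pi(J[1])$. Take any one of them. By Theorem \ref{main} it contains a vector bundle $\mathcal{F}_{1}$ on the boundary of $\ZA$, and the ray $\mathcal{F}_{1}\to\mathcal{F}_{2}\to\cdots$ leaving the boundary consists of vector bundles. With $\mathcal{F}_{0}=0$, the almost split sequences
\[
0\to\mathcal{F}_{k}\to\mathcal{F}_{k+1}\oplus\sigma^{-1}\mathcal{F}_{k-1}\to\sigma^{-1}\mathcal{F}_{k}\to 0
\]
show that $\rk\mathcal{F}_{k+1}-\rk\sigma^{-1}\mathcal{F}_{k}$ does not depend on $k$, so it equals $\rk\mathcal{F}_{1}\geq 1$. The bundles $\sigma^{-1}\mathcal{F}_{k}$ form a ray of the same kind. Induction on $k$, for all such rays at once, gives $\rk\mathcal{F}_{k}\geq k$.
\end{proof}

\begin{thebibliography}{GMRSZ}

\bibitem[AK]{AK} \'{A}lvarez-C\'{o}nsul, L.; King, A., A functorial construction of moduli of sheaves, Invent. Math. 168 (2007), 613--666.

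\bibitem[AZ]{AZ} Artin, M.; Zhang, J. J., Noncommutative projective schemes, Adv. Math. 109 (1994), 228--287.

\bibitem[ABPRS]{ABPRS} Auslander, M.; Bautista, R.; Platzeck, M. I.; Reiten, I.; Smal\o, S. O., Almost split sequences whose middle term has at most two indecomposable summands, Canad. J. Math. 31 (1979), 942--960.

\bibitem[ARS]{ARS} Auslander, M.; Reiten, I.; Smal\o, S. O., Representation Theory of Artin Algebras, Cambridge Studies in Advanced Mathematics 36 (1995).

\bibitem[AE]{AE} Avramov, L. L.; Eisenbud, D., Regularity of modules over a Koszul algebra, J. Algebra 153 (1992), 85--90.

\bibitem[BF]{BF} Bissinger, D.; Farnsteiner, R., Representations of Kronecker quivers and Steiner bundles on Grassmannians, arXiv:2403.00079 (2024).

\bibitem[DR]{DR} Dlab, V.; Ringel, C. M., Indecomposable representations of graphs and algebras, Mem. Amer. Math. Soc. 6, no. 173 (1976).

\bibitem[GMRSZ]{GMRSZ} Green, E. L.; Mart\'{\i}nez-Villa, R.; Reiten, I.; Solberg, \O.; Zacharia, D., On modules with linear presentations, J. Algebra 205 (1998), 578--604.

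\bibitem[Jo]{Jo} J\o rgensen, P., Non-commutative Castelnuovo--Mumford regularity, Math. Proc. Cambridge Philos. Soc. 125 (1999), 203--221.

\bibitem[M1]{M1} Mart\'{\i}nez-Villa, R., Koszul algebras and sheaves over projective space, arXiv:math/0405538 (2004).

\bibitem[M2]{M2} Mart\'{\i}nez-Villa, R., Serre duality for generalized Auslander regular algebras, Contemp. Math. 229 (1998), 237--263.

\bibitem[MZ]{MZ} Mart\'{\i}nez-Villa, R.; Zacharia, D., Auslander--Reiten sequences, locally free sheaves and Chebysheff polynomials, Compositio Math. 142 (2006), 397--408.

\bibitem[Ri]{Ri} Ringel, C. M., Finite dimensional hereditary algebras of wild representation type, Math. Z. 161 (1978), 235--255.

\bibitem[Se]{Se} Serre, J.-P., Faisceaux alg\'{e}briques coh\'{e}rents, Ann. of Math. 61 (1955), 197--278.

\end{thebibliography}

\end{document}
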